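\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\p}{\partial}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\eop}{\begin{flushright}$\Box$\end{flushright}}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{\bf Paraconformal geometry of $n$th order ODEs from two W\"unschmann conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Dunajski and Tod, an $n$th order ODE induces a paraconformal structure on its space of solutions if and only if $n-2$ invariants $\Theta_3,\dots,\Theta_n$ vanish. We show that, for every $n\geq4$, two of these conditions imply the rest wherever a certain differential polynomial is non-zero, and that this polynomial is non-zero for the generic paraconformal ODE.

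A set of invariants generates all the others in this way exactly when it contains $\Theta_3$ and at least one more. In particular the number two is optimal.

With no genericity assumption it is enough to impose $\Theta_3=\Theta_4=\Theta_5=0$ everywhere, and the other conditions on one hypersurface.
\end{abstract}

\section{Introduction}
Let $M$ be the local space of solutions of a smooth ODE
\begin{equation}\label{ode}
y^{(n)}=F(x,y,y',\dots,y^{(n-1)}).
\end{equation}
A \emph{paraconformal structure} on $M$ identifies $TM$ with the $(n-1)$st symmetric power of a bundle of rank two. The solutions through a point $(x,y)$ form a hypersurface in $M$, which is \emph{maximally null} if its normal is a perfect $(n-1)$st power. We call (\ref{ode}) \emph{paraconformal} if $M$ has a paraconformal structure for which all these hypersurfaces are maximally null.

Regard $F$ as a function on the space $J$ with coordinates $(x,y_0,\dots,y_{n-1})$, and for $i=1,\dots,n$ put
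\[
\p_i=\frac{\p}{\p y_{n-i}},\qquad X=\frac{\p}{\p x}+\sum_{j=0}^{n-2}y_{j+1}\frac{\p}{\p y_j},\qquad D=X+F\p_1,\qquad a_i=\p_iF.
\]
The linearisation of (\ref{ode}) is the operator $L=D^n-\sum a_iD^{n-i}$. Its Wilczynski invariants $\Theta_3,\dots,\Theta_n$ are polynomials in the $D^ra_i$. The first is
\[
\Theta_3=D^2a_1-\frac{6Da_2}{n-1}+\frac{12a_3}{(n-1)(n-2)}-\frac{6a_1Da_1}{n}+\frac{12a_1a_2}{n(n-1)}+\frac{4a_1^3}{n^2}.
\]
We shall use the following facts.
\begin{itemize}
\item If $D^ra_i$ is given order $r+i$, then $\Theta_k$ is homogeneous of order $k$ and contains $a_k$ with a non-zero coefficient. All $\Theta_k$ of a linear equation vanish if and only if a change of variables $(x,y)\to(b(x),c(x)y)$ reduces it to $y^{(n)}=0$ (Wilczynski \cite{Wil}).
\item The differentials $\Theta_k\,dx^k$ along solutions are invariant under contact transformations (Doubrov \cite{D01,D08}).
\item The ODE (\ref{ode}) is paraconformal if and only if the $n-2$ \emph{W\"unschmann conditions} $\Theta_3=\dots=\Theta_n=0$ hold (Dunajski and Tod \cite[Theorems 1.2 and 3.3]{DT}).
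\end{itemize}

For $n=3$ the single condition is W\"unschmann's \cite{W05}, and $M$ is conformal. For $n=4$ the two conditions give Bryant's exotic holonomy \cite{B91}. Orders five and seven were examined in \cite{GN,DG}. In general order, Kry\'nski \cite{K16} identified the structures on $M$ which arise, and \v{C}ap, Doubrov and The \cite{CDT} proved that the canonical Cartan connection descends to $M$. Ferapontov and Kruglikov \cite{FK} proved that the W\"unschmann system is integrable, and that the structures depend on $2n-4$ functions of three variables, as Bryant had announced.

These works impose all $n-2$ conditions. For linear ODEs none can be omitted, since the $\Theta_k$ are then arbitrary functions of $x$. We shall see that this behaviour is exceptional. We know of no earlier reduction in the number of conditions.

A \emph{differential polynomial} will mean a polynomial, with constant coefficients, in $F$ and its iterated derivatives along $X,\p_1,\dots,\p_n$. In Section \ref{sec_tw} we check that the jets of paraconformal ODEs at a point have free polynomial coordinates. Consequently a differential polynomial which is non-zero for one paraconformal ODE is non-zero on an open dense set of their jets. We then say that it is \emph{generically non-zero}. In Sections \ref{sec_flat} and \ref{sec_gen} we prove the main result.

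\begin{theo}\label{main}
Let $4\leq l\leq n$. There is a generically non-zero differential polynomial $\Delta$ such that, for all functions $F$,
\begin{equation}\label{identity}
\Delta\,\Theta_k=A_k\Theta_3+B_k\Theta_l,\qquad k=3,\dots,n,
\end{equation}
where $A_k,B_k$ are linear differential operators whose coefficients are differential polynomials.

In particular, if $\Delta[F]\neq0$ on a dense set, then (\ref{ode}) is paraconformal if and only if $\Theta_3=\Theta_l=0$.
\end{theo}

For $l=4$ these are two PDEs, of orders three and four, however large $n$ is. Examples in Section \ref{sec_wun} show that the factor $\Delta$ is needed for all $n\geq5$. Our proof gives no closed formula for it.

\begin{defi}
A set $\Sigma\subset\{3,\dots,n\}$ is sufficient if, for some generically non-zero $\Delta$, all the products $\Delta\Theta_k$ lie in the differential ideal generated by the $\Theta_j$ with $j\in\Sigma$.
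\end{defi}

In Section \ref{sec_sharp} we show that Theorem \ref{main} accounts for all sufficient sets.

\begin{theo}\label{sharp}
Let $n\geq4$. A set $\Sigma$ is sufficient if and only if $3\in\Sigma$ and $|\Sigma|\geq2$.

Moreover, for each $k$, every analytic paraconformal germ $F$ agrees to any prescribed order with an analytic germ which satisfies $\Theta_k=0$ and is not paraconformal.
\end{theo}

In Section \ref{sec_three} we obtain a reduction which holds for all ODEs.

\begin{theo}\label{three}
For $6\leq k\leq n$ the derivative $\p\Theta_k/\p y^{(n-1)}$ lies in the differential ideal generated by $\Theta_3,\dots,\Theta_{k-1}$. Hence an ODE is paraconformal near a point of $J$ if and only if, near that point, $\Theta_3,\Theta_4,\Theta_5$ vanish identically and $\Theta_6,\dots,\Theta_n$ vanish on the hypersurface $y^{(n-1)}=\mathrm{const}$ through the point.
\end{theo}

\section{W\"unschmann invariants and their linear parts}\label{sec_wun}
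We begin with notation. The fields $X,\p_1,\dots,\p_n$ form a frame on $J$, with $[\p_i,X]=\p_{i+1}$ and $\p_{n+1}=0$. Let $U$ be the complex algebra of differential operators which they generate, and let $S=\C[\p_1,\dots,\p_n]\subset U$. As an enveloping algebra $U$ is Noetherian, and $\p_n$ is central in it.

The complex differential polynomials form a ring $\cP$, freely generated by the $PF$ as $P$ runs through a basis of $U$. The fields $X,\p_i$ act on $\cP$ as derivations. We use two gradings:
\[
\begin{array}{c|ccc}
 &F&X&\p_i\\ \hline
\mbox{weight}&1&2&2i-1\\
\mbox{height}&-1&0&1
\end{array}
\]
They come from rescaling $x$ and $y$. The invariant $\Theta_k$ has weight $2k$ and height $0$. Write
\[
\Theta_k=\theta_kF+\tfrac12q_k(F,F)+\dots,\qquad \theta_k\in U,\quad q_k\in U\otimes U,
\]
with $q_k$ symmetric. Let $I\subset\cP$ be the differential ideal generated by all the $\Theta_k$, and put
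\[
I_0=U\theta_3+\dots+U\theta_n,\qquad \Omega_0=U/I_0.
\]

For a polynomial $\varphi(x)$ of degree less than $n$ set
\[
e_\varphi=\exp\sum_{i=1}^n(-1)^{i-1}\varphi^{(i-1)}(x)\,y_{n-i}.
\]
Then $Xe_\varphi=0$. So for $P\in U$ and any $f(x)$ we have $P(fe_\varphi)=(P(\varphi)f)e_\varphi$, where $P(\varphi)$ is obtained by replacing $X$ with $d/dx$ and $\p_i$ with $(-1)^{i-1}\varphi^{(i-1)}$. Evaluation at $x=0$ identifies $S$ with the polynomial functions of $\varphi$. It identifies $U$ with the expressions which are polynomial in $\varphi$ and linear in the jet of $f$.

The \emph{M\"obius transformations}
\[
\hat x=\frac{\alpha x+\beta}{\gamma x+\delta},\qquad \hat y=\frac{c\,y}{(\gamma x+\delta)^{n-1}}
\]
preserve $y^{(n)}=0$ and act linearly on $F$. Therefore $\theta_k$ and $q_k$ are separately covariant. Up to constant factors $f$ transforms as an $(n+1)/2$--density, and $\varphi$ as a $(1-n)/2$--density, that is as a binary form of degree $n-1$. The generator $Y$ of $x\to x/(1+\gamma x)$ acts on $U$ by the Leibniz rule and
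\[
Y\varphi^{(r)}=r(r-n)\varphi^{(r-1)},\qquad Yf^{(r)}=r(r+n)f^{(r-1)}.
\]
The commutator $[Y,X]$ is a scalar on each bihomogeneous part of $U$.

For a polynomial $u(t)=\sum u_rt^r$ of degree at most $m$ put
\[
[u]_m=\sum_r u_r\,(\varphi^{(r)}f)^{(m-r)}\in U.
\]
This depends only on $u$ modulo $t^n$, so for $m\geq n-1$ we may allow power series $u$. Evaluating on $u=t^r$ one finds
\begin{equation}\label{Y}
Y[u]_m=[m(m+1)u+Hu]_{m-1},
\end{equation}
where
\[
Hu=w^{-1}\big(t(1-t)w\,u'\big)',\qquad w=t^{-n}(1-t)^n.
\]
Explicitly $Ht^r=r(r-n)t^{r-1}-r(r+1)t^r$. The eigenvectors of $H$ of degree less than $n$ are
\begin{equation}\label{pk}
p_k=\sum_{r=0}^{k-1}\omega_{kr}t^r,\qquad \omega_{kr}=\frac{(k-1+r)!\,(n-1-r)!}{(k-1-r)!\,r!\,(n-1)!},\qquad k=1,\dots,n,
\end{equation}
with eigenvalues $-k(k-1)$. The form
\[
\langle u,v\rangle=\Res_{t=0}\,wuv
\]
is non-degenerate on $\C[t]/(t^n)$, and $H$ is symmetric. Hence the $p_k$ are an orthogonal basis, and $\langle p_k,p_k\rangle\neq0$.

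The element $\theta_k$ has the form $[u]_{k-1}$ and is killed by $Y$. We can therefore normalise $\Theta_k$ so that
\begin{equation}\label{theta}
\theta_k=[p_k]_{k-1}=\sum_{r=0}^{k-1}(-1)^r\omega_{kr}X^{k-1-r}\p_{r+1}.
\end{equation}
These coefficients are classical \cite{Wil,DIZ}, and $\theta_k(\varphi)f$ is a transvectant of $\varphi$ and $f$. We define $\theta_1,\theta_2$ by the same formula.

\subsection{Example}
For a linear ODE one can prescribe $\Theta_3,\dots,\Theta_n$ and solve successively for $a_3,\dots,a_n$. So if $n\geq5$, then any $\Delta$ satisfying (\ref{identity}) vanishes at $F=0$.

Nonlinearity of $F$ is not enough to remove the need for $\Delta$. Take
\[
z'=z^{n/(n-1)},\qquad z=y^{(n-1)}+\varepsilon y>0.
\]
For $\varepsilon=0$ this is the paraconformal example of \cite[Section 2.1]{DT}. For all $\varepsilon$ we have $Da_1=a_1^2/n$, $a_2=\dots=a_{n-2}=0$ and $a_{n-1}=-\varepsilon$. Thus $\Theta_3=\dots=\Theta_{n-2}=0$, while $\Theta_{n-1}$ is a non-zero multiple of $\varepsilon$.

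\section{Twistor theory}\label{sec_tw}
Here we describe $I_0$ and $I$. The tools are a Penrose transform and Bryant's construction of paraconformal ODEs from Legendrian rational curves \cite{B91}, \cite[Section 4]{DT}. Lemma \ref{free} is close to the involutivity theorem of \cite{FK}. We give proofs because we need the statements in terms of $F$.

A \emph{wave} is a function
\begin{equation}\label{wave}
(1-\zeta x)^{-n-1}e_\psi,\qquad \psi=(1-\zeta x)^{n-2}(\lambda+\mu x).
\end{equation}
Waves are killed by $\theta_3,\dots,\theta_n$. This is clear from (\ref{theta}) if $\zeta=0$, and follows in general by covariance.

\begin{lemma}\label{penrose}
Applying $P\in U$ to (\ref{wave}) and evaluating at the origin of $J$ gives an embedding $\Omega_0\subset\C[\zeta,\lambda,\mu]$. An element $s\in S$ acts on the image as multiplication by $s(\psi)$.
\end{lemma}
{\bf Proof.} Let $G$ be a polynomial on $J$ with $\theta_kG=0$ for $k\geq3$. Use coordinates $(x,v)$ on $J$, where $v$ lies in the space $V$ of polynomials of degree less than $n$ and $y_j=v^{(j)}(x)$. Then $X=\p_x$. Let $d$ be the differential along $V$, so that $dG=\sum(\p_iG)\,dy_{n-i}$.

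For polynomials $\xi,\eta$ on $J$ write $\p_x^n(\xi\,dy_1+\eta\,dy_0)=\sum b_i\,dy_{n-i}$. Then
\[
b_1=n\eta_x+\tbinom n2\xi_{xx},\qquad b_2=\tbinom n2\eta_{xx}+\tbinom n3\xi_{xxx}.
\]
As $n\binom n3\neq\binom n2^2$, we can arrange $b_1=\p_1G$ and $b_2=\p_2G$. The $b_i$ are the variation of the trivial linear equation under an infinitesimal change of variables. They therefore satisfy $\sum_r(-1)^r\omega_{kr}\p_x^{k-1-r}b_{r+1}=0$ for $k\geq3$, as do the $\p_iG$. It follows that $b_i=\p_iG$ for all $i$. So if $h$ is a polynomial with $\p_x^nh=G$, the form
\[
\varpi=dh-\xi\,dy_1-\eta\,dy_0
\]
has degree less than $n$ in $x$.

For $x\neq0$ let $\pi_xv$ be the polynomial in the span of $s^{n-1},s^{n-2}$ with the same 1-jet at $s=x$ as $v(s)$. The map $\pi_x$ is polynomial in $1/x$. Integrate $\varpi$ along the segment from $\pi_xv$ to $v$, on which $dy_0=dy_1=0$. This shows that $h(x,v)-h(x,\pi_xv)$ has no powers of $x$ above $n-1$. Now $g=h(x,\pi_xv)$ is a polynomial in $x^{\pm1},y_0,y_1$, and
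\begin{equation}\label{contour}
G=\p_x^n\big[g(x,v(x),v'(x))\big]_+=\frac{n!}{2\pi i}\oint_{|a|=1}\frac{g(a,v(a),v'(a))}{(a-x)^{n+1}}\,da\qquad(|x|<1),
\end{equation}
where $[\ ]_+$ is the polynomial part in $x$.

The exponentials of linear combinations of $v(a),v'(a)$ are the $e_\psi$ with $\psi$ divisible by $(x-a)^{n-2}$. So the integrand is a combination of $(\lambda,\mu)$--derivatives of waves. If $P$ kills all waves at the origin, it therefore kills all such $G$ at the origin. In each weight $U$ is dual to the polynomials on $J$, and these $G$ form the annihilator of $I_0$. Hence $P\in I_0$. The last assertion is immediate.
\eop

Choose real bihomogeneous elements $Q_\nu\in U$ which give a basis of $\Omega_0$. Choose also real bihomogeneous derivatives $z_\mu$ of the $\Theta_k$ whose linear parts form a basis of $I_0$. Since all weights are positive, the $Q_\nu F$ and the $z_\mu$ together generate $\cP$ freely.

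\begin{lemma}\label{free}
Any finitely many of the $Q_\nu F$ can be given arbitrary real values at the origin by a real analytic paraconformal ODE. The ideal $I$ is generated by the $z_\mu$, and $\cP/I$ is the polynomial ring in the $Q_\nu F$.
\end{lemma}
{\bf Proof.} Take real polynomials $G_\nu$ killed by $I_0$ and dual to the chosen $Q_\nu$. Let $g_\nu$ correspond to them as in (\ref{contour}). Let $\Phi_\varepsilon$ be the time-one flow of the contact vector field with generating function $-\sum\varepsilon_\nu g_\nu(x,y,p)$, near the circle $|x|=1$, $y=p=0$.

Work in the Banach algebra of series $\sum_{j\in\mathbb Z}c_j\tau^j$ with $\sum(1+|j|)|c_j|<\infty$. Consider Legendrian curves
\[
x=\tau+\sum_{j\geq2}x_j\tau^j,\qquad p=\sum_{j\geq0}c_j\tau^j,\qquad y=c+\int_0^\tau p\,dx.
\]
Put $(\tilde x,\tilde y,\tilde p)=\Phi_\varepsilon(x,y,p)$, and require that $\tilde x$ have no powers of $\tau$ above $1$, and $\tilde p$ none above $n-2$. Then $\tilde y$ has none above $n-1$. At $\varepsilon=0$ the equations read $x_j=0$ for $j\geq2$ and $c_j=0$ for $j\geq n-1$. By the implicit function theorem they have a unique small solution, analytic in $\varepsilon$ and $(c,c_0,\dots,c_{n-2})$, and real for real parameters. Near $\tau=0$ these curves are the solutions of an analytic ODE $y^{(n)}=F_\varepsilon$ with $F_0=0$.

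Let a dot denote a variation of $(c,c_0,\dots,c_{n-2})$. The solutions of the linearised ODE are $\chi=\dot y-p\dot x$. The corresponding $\tilde\chi$ has no powers above $n-1$. Also $\tilde\chi=\kappa\chi$, where $\kappa$ is the factor by which $\Phi_\varepsilon$ multiplies the contact form. Split $\log\kappa$ to write $\kappa=\kappa_+/\kappa_-$, with only non-negative powers in $\kappa_+$ and only non-positive powers in $\kappa_-$. Then $\kappa_+\chi=\kappa_-\tilde\chi$ is a polynomial in $\tau$ of degree less than $n$. Each linearisation is thus trivial, and $F_\varepsilon$ is paraconformal.

At $\varepsilon=0$, the derivative with respect to $\varepsilon_\nu$ gives in the same way a function $\tilde\chi=\chi-g_\nu$ with no powers above $n-1$. By (\ref{contour}), $F_\varepsilon=\sum\varepsilon_\nu G_\nu+O(\varepsilon^2)$. So all small values of the $Q_\nu F$ occur, and rescaling gives all values.

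Finally, an element of $I$ is congruent modulo the $z_\mu$ to a polynomial in the $Q_\nu F$. This polynomial vanishes for all paraconformal ODEs, so it is zero.
\eop

Translating $x$ and adding elements of $V$ to $y$ moves the origin to any point of $J$. Thus $I$ is prime, and $\Delta$ is generically non-zero exactly when $\Delta\notin I$.

\section{Two conditions near the trivial ODE}\label{sec_flat}
Fix $l$ with $4\leq l\leq n$, and put $I_0'=U\theta_3+U\theta_l$. For $n\geq5$ this is smaller than $I_0$, so the two linearised conditions have extra solutions at $F=0$. The first two lemmas restrict these solutions. The third shows that superposing them with waves is obstructed at second order.

Let $\Pi\in S$ be $\varphi(0)$ times the discriminant of the binary form $\varphi$. It is bihomogeneous.

\begin{lemma}\label{disc}
Each element of $U/I_0'$ is killed by a power of $\Pi$.
\end{lemma}
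{\bf Proof.} Since $\theta_3=\p_1X^2+\dots$, the module $(U/U\theta_3)[\p_1^{-1}]$ is generated by $1,X$ over $S[\p_1^{-1}]$. Hence $(U/I_0')[\Pi^{-1}]$ is finitely generated over $S[\Pi^{-1}]$, and it suffices to show that its fibres vanish. The fibre at $\varphi$ is dual to the space of power series $f$ with $\theta_3(\varphi)f=\theta_l(\varphi)f=0$. Such series converge, and continue analytically in $\CP^1$ away from the roots of $\varphi$.

These roots are simple. Move one of them to $0$. The indicial polynomials there are read from
\[
\theta_k(x)\,x^b=b(b-1)\cdots(b-k+3)\Big(b+1+\frac{k(k-1)}{n-1}\Big)x^{b-k+2}.
\]
For $k=3$ and $k=l$ their greatest common divisor is $b$. The greatest common right divisor of $\theta_3(\varphi)$ and $\theta_l(\varphi)$ is regular singular, and its indicial polynomial divides $b$. Every common solution is therefore holomorphic at the root. So $f$ is a global holomorphic section of ${\cal O}(-n-1)$, and $f=0$.
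\eop

\begin{lemma}\label{nopoly}
Let $\psi$ be a non-zero multiple of $(x-a)^{n-2}(x-b)$, with $a\neq b$. A $U$--linear map $\gamma:I_0\to\C[x]e_\psi$ with $\gamma(\theta_3)=0$ is zero.
\end{lemma}
{\bf Proof.} Let $E$ be the space of $U$--linear maps $I_0/U\theta_3\to\C(x)e_\psi$. The module $(I_0/U\theta_3)[\p_1^{-1}]$ is a submodule of $(U/U\theta_3)[\p_1^{-1}]$, so it is finitely generated over $S[\p_1^{-1}]$. The values of a map in $E$ on generators satisfy a first order linear system of ODEs. Hence $\dim E<\infty$.

Write $\gamma(\theta_k)=w_ke_\psi$. The elements of $E$ are the tuples of rational differentials $w_k\,dx^k$ such that $w_3=0$, and $\sum P_k(w_ke_\psi)=0$ whenever $\sum P_k\theta_k=0$ with $P_k\in\C(x)\otimes U$. This description is M\"obius covariant. So $E$ is acted on by the transformations which fix $a$ and $b$, with the scale of $y$ chosen to preserve $e_\psi$.

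If $w_k$ is a non-zero polynomial, then $w_k\,dx^k$ has exactly one pole, at $\infty$. Its transforms have their poles at infinitely many different points. This contradicts $\dim E<\infty$.
\eop

Let $X$ and the $\p_i$ act on tensor products by the Leibniz rule. Define the space of \emph{obstructions}
\[
O=\{P_3q_3+P_lq_l\ :\ P_3,P_l\in U,\ \ P_3\theta_3+P_l\theta_l=0\}\subset U\otimes U.
\]

\begin{lemma}\label{obstr}
If a left ideal $\mathfrak k\subset U$ contains $\theta_3$, and $O\subset I_0\otimes U+U\otimes\mathfrak k$, then $I_0\subset\mathfrak k$.
\end{lemma}
{\bf Proof.} Let $B\subset\mathfrak k$ be the span of the contractions of $O$, in the first factor, with linear functionals which kill $I_0$. The space $O$ consists of the polarised quadratic parts of those elements of $U\Theta_3+U\Theta_l$ which have no linear part. So $O$, like $I_0$, is invariant under the M\"obius transformations fixing the origin. Hence $B$ is bigraded and $YB\subset B$.

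The module $(U/U\theta_3)[\p_1^{-1}]$ is Noetherian over $S[\p_1^{-1}]$. For some $N\geq n$ there is therefore a relation $P_3\theta_3+P_l\theta_l=0$ with
\[
P_l=\p_1^rX^N+\sum_{j<N}s_jX^j,\qquad s_j\in S.
\]
We may take it bihomogeneous. Then $s_j$ has height $r$ and weight greater than $r$, so it vanishes at the constant polynomial $\varphi=1$. Since $\theta_k(1)=(d/dx)^{k-1}$, this gives
\begin{equation}\label{P1}
P_l(1)=(d/dx)^N,\qquad P_3(1)=-(d/dx)^{N+l-3}.
\end{equation}

Contract the corresponding obstruction with the jet at the origin of the wave $e_1=\exp y_{n-1}$. Writing $q_k(e_1,fe_\varphi)=\kappa_ke_{1+\varphi}$, we obtain the element
\begin{equation}\label{element}
P_3(1+\varphi)\kappa_3+P_l(1+\varphi)\kappa_l
\end{equation}
of $B$. Its part linear in $\varphi$ also lies in $B$. In the Appendix this part is shown to be
\begin{equation}\label{sum}
\sum_{k=4}^n\beta_kX^{m+1-k}\theta_k,\qquad m=N+l-2,\qquad\mbox{with all }\beta_k\neq0.
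\end{equation}

The space $\C[X]B\subset\mathfrak k$ is stable under $X$ and $Y$. By (\ref{Y}),
\[
YX^j\theta_k=j(j+2k-1)X^{j-1}\theta_k.
\]
The terms of (\ref{sum}) are thus eigenvectors of $XY$ with the distinct eigenvalues $m(m+1)-k(k-1)$, and each lies in $\C[X]B$. Applying $Y^{m+1-k}$ gives $\theta_k\in\mathfrak k$ for $k\geq4$.
\eop

\section{Generic paraconformal ODEs}\label{sec_gen}
We now linearise at the generic paraconformal ODE. The idea is that an extra solution there would survive every variation of the ODE within its class, which Lemma \ref{obstr} forbids. The work lies in showing that such a variation loses no derivatives.

Let $K$ be the field of fractions of $\cP/I$, and let $\cD=K\otimes U$ be the ring of differential operators with coefficients in $K$. Filter $\cD$ by the weight of the second factor. Then $\gr\cD=K\otimes U$, with $K$ now central.

Fix a homogeneous basis $P_\alpha$ of $U$. The linearisation of $A\in\cP$ is
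\[
\ell_A=\sum_\alpha\frac{\p A}{\p(P_\alpha F)}\,P_\alpha\in\cD.
\]
It is a derivation in $A$, so it extends to the local ring $\cP_I$, and $\ell_{PA}=P\ell_A$ for $P\in U$. If $A$ has weight $j+1$, then $\ell_A$ has weight at most $j$, and its part of weight $j$ is the linear part of $A$. Put $\ell_k=\ell_{\Theta_k}$ and
\[
C=\sum_{k=3}^n\cD\ell_k,\qquad C'=\cD\ell_3+\cD\ell_l,\qquad \Omega=\cD/C,\qquad\Omega'=\cD/C'.
\]
By Lemma \ref{free} the $\ell_{z_\mu}$ span $C$ over $K$. Their leading parts are a basis of $I_0$. Hence they are a basis of $C$, and
\[
\gr C=K\otimes I_0,\qquad \gr\Omega=K\otimes\Omega_0.
\]
The left ideal $\fj=\gr C'$ lies between $K\otimes I_0'$ and $K\otimes I_0$.

The map $A\mapsto\ell_A$ induces a derivation $d:K\to\Omega$ which commutes with $X$ and the $\p_i$. Define
\[
\delta:C'\longrightarrow\Omega\otimes_K\Omega',\qquad \delta\Big(\sum c_\alpha P_\alpha\Big)=\sum dc_\alpha\otimes[P_\alpha].
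\]
This map commutes with $X$ and the $\p_i$. It is also $K$--linear, because $[\rho]=0$ for $\rho\in C'$. So it is $\cD$--linear.

Filter the target by giving $[P]\otimes[P']$ the weight $\wt P+\wt P'+1$. The associated graded module is $\Omega_0\otimes_\C\gr\Omega'$. For $k=3,l$ the element $\delta\ell_k$ is the Hessian of $\Theta_k$. Therefore
\begin{equation}\label{hess}
\wt\delta\ell_k\leq\wt\ell_k,\quad\mbox{and the part of weight $\wt\ell_k$ is the image of }q_k.
\end{equation}

Choose finitely many $\rho_i\in C'$ whose leading parts generate $\fj$. Every $\rho\in C'$ is a sum of terms $A_i\rho_i$ of weight at most $\wt\rho$. Hence there is a least integer $c\geq0$ such that
\[
\wt\delta\rho\leq\wt\rho+c\qquad\mbox{for all }\rho\in C'.
\]

Now take a relation $P_3\theta_3+P_l\theta_l=0$, homogeneous of weight $j$, with obstruction $o$. Let $\bar o$ be the image of $o$ in $\Omega_0\otimes\gr\Omega'$, and put $\rho_o=P_3\ell_3+P_l\ell_l$. By (\ref{hess}),
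\begin{equation}\label{drop}
\wt\rho_o<j,\qquad\wt\delta\rho_o\leq j,\qquad\mbox{the part of $\delta\rho_o$ of weight $j$ is }\bar o.
\end{equation}
So $c=0$ would give $\bar o=0$. We reach this in two steps.

\begin{lemma}\label{step1}
$\p_n^NI_0\subset\fj$ for some $N$.
\end{lemma}
{\bf Proof.} Let $\pi=\wt\Pi$. We claim that for each $r\geq0$ there are $N$ and $\rho\in C'$ with
\[
\Pi^N\rho_o=A_3\ell_3+A_l\ell_l+\rho,\qquad \wt(A_k\ell_k)<j+N\pi,\qquad\wt\rho<j+N\pi-r.
\]
For $r=0$ take $N=0$ and $\rho=\rho_o$. To pass to $r+1$, use Lemma \ref{disc} to multiply the leading part of $\rho$ into $K\otimes I_0'$ by a power of $\Pi$, and subtract the matching combination of $\ell_3,\ell_l$.

Take $r=c$ and apply $\delta$. This gives $\wt(\Pi^N\delta\rho_o)<j+N\pi$, so $\Pi^N\bar o=0$.

Let $\fj'$ be the left ideal of elements of $K\otimes U$ which some power of $\p_n$ multiplies into $\fj$. Then $\p_n$ acts injectively on $T=(K\otimes U)/\fj'$. By Lemma \ref{penrose}, $\Omega_0\otimes T\subset T[\zeta,\lambda,\mu]$. Here $\Pi$ acts as multiplication by $\Pi(\psi+\varphi)\in S[\zeta,\lambda,\mu]$. At $\zeta=0$ we have $\psi=\lambda+\mu x$, and the highest term of this polynomial in $\lambda$ is a non-zero constant times $\p_n^{n-2}\lambda^{n-1}$. Looking first at the lowest power of $\zeta$, and then at the highest power of $\lambda$, we see that $\Pi$ acts injectively.

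So every obstruction vanishes in $\Omega_0\otimes T$. Lemma \ref{obstr}, applied to $\fj'\cap U$, gives $I_0\subset\fj'$. The result follows, as $I_0$ is finitely generated and $\p_n$ is central.
\eop

\begin{lemma}\label{step2}
$c=0$.
\end{lemma}
{\bf Proof.} We first use contact invariance. A function $g(x,y_0,y_1)$ generates the contact vector field
\[
v=\xi D+\sum_{j=0}^{n-1}(D^jg)\,\p_{n-j},\qquad\xi=-\p_{n-1}g,
\]
which changes $F$ by $Lg$. So for all $F$ and $g$
\begin{equation}\label{contact}
\ell_k(Lg)=-(v+kD\xi)\Theta_k,
\end{equation}
where $D\xi$ acts by multiplication and the coefficients are not yet reduced modulo $I$.

The derivatives of $g$ form the module $\Gamma_0=U/(U\p_1+\dots+U\p_{n-2})$. Put $\Gamma=K\otimes\Gamma_0$, and give $[P]\in\Gamma$ the weight $\wt P-2n$. By (\ref{contact}) there is a $\cD$--linear map $\iota:\Omega\to\Gamma$, $[P]\mapsto[PL]$. It does not raise weights, and it induces
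\[
\iota_0:\Omega_0\to\Gamma_0,\qquad[P]\mapsto[PX^n].
\]
Write $L=\sum L_\alpha P_\alpha$ with $L_\alpha\in\cP$, and put $\sigma=\sum[P_\alpha]\otimes[\ell_{L_\alpha}]\in\Gamma\otimes_K\Omega'$. We filter this tensor product as before, by the sum of the weights plus one. Since $L$ is homogeneous of total weight $2n$, we have $\wt\sigma\leq0$.

Linearise (\ref{contact}) in $F$ and reduce modulo $I$. For $k=3,l$ the right side vanishes in $\Gamma\otimes_K\Omega'$, and we obtain $(\iota\otimes1)\delta\ell_k+\ell_k\sigma=0$. By $\cD$--linearity
\[
(\iota\otimes1)\delta\rho=-\rho\sigma\qquad\mbox{for all }\rho\in C'.
\]
Thus $(\iota\otimes1)\delta$ does not raise weights.

Suppose that $c>0$. Then $\delta$ induces a non-zero $K\otimes U$--linear map $\fj\to\Omega_0\otimes\gr\Omega'$ of weight $c$. It kills $\theta_3$ by (\ref{hess}), and we have just seen that its image lies in $\ker\iota_0\otimes\gr\Omega'$.

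Let $i$ be the lowest weight in $\gr\Omega'$ which occurs in this image. Project to that weight, and apply a $K$--linear functional on $\mathrm{gr}_i\,\Omega'$ which does not kill the projection. Since $X$ and the $\p_j$ raise weights in $\gr\Omega'$, the result is a non-zero $K\otimes U$--linear map
\[
\gamma_1:\fj\to K\otimes\ker\iota_0,\qquad\gamma_1(\theta_3)=0.
\]
With $N$ as in Lemma \ref{step1}, the map $P\mapsto\gamma_1(\p_n^NP)$ is defined on $I_0$. It is non-zero, because $\fj\subset K\otimes I_0$ and $\p_n$ acts injectively on $\Omega_0$ by Lemma \ref{penrose}. Compose it with a suitable $\C$--linear functional on $K$, and apply the resulting operators to a generic wave. By Lemma \ref{penrose} this yields a non-zero $U$--linear map
\[
\gamma:I_0\to\C(x)e_\psi,\qquad\gamma(\theta_3)=0,
\]
with $\psi$ as in Lemma \ref{nopoly} and $a=1/\zeta$.

The wave is a constant multiple of $X^n\big((x-a)^{-1}e_\psi\big)$. If $[P]\in\ker\iota_0$, then $PX^n\in\sum_{j\leq n-2}U\p_j$. For $j\leq n-2$ the polynomial $\psi^{(j-1)}$ vanishes at $a$, so $\p_j$ removes the pole. Hence $\gamma$ takes values in $\C[x]e_\psi$, contrary to Lemma \ref{nopoly}.
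\eop

\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{step2} and (\ref{drop}), every obstruction vanishes in $\Omega_0\otimes\gr\Omega'$. Lemma \ref{obstr}, applied to $\fj\cap U$, gives $I_0\subset\fj$. So $\gr C'=\gr C$, and therefore $C'=C$.

Each $\ell_k$ is thus a $K$--linear combination of the $P\ell_3$ and $P\ell_l$, with $P\in U$. Lift the coefficients to $\cP_I$, and subtract from $\Theta_k$ the same combination of the $P\Theta_3$ and $P\Theta_l$. The difference has the form $\sum c_\mu z_\mu$, and its linearisation $\sum c_\mu\ell_{z_\mu}$ is zero. So all $c_\mu$ vanish in $K$, and the difference lies in $I^2\cP_I$.

The last step is a simple case of Levi's lemma from differential algebra \cite[Chapter IV]{Kol}. Let $I'$ be the differential ideal generated by $\Theta_3,\Theta_l$. Let $\mathfrak m$ be the maximal ideal of the local differential ring $\cP_I/I'\cP_I$. We have shown that in this ring each $\Theta_k$ is a combination of products $(P\Theta_i)(P'\Theta_j)$. Choose $e$ so that $\wt P+\wt P'\leq e$ in all of them. Let $\mathfrak a$ be the finitely generated ideal with generators $P\Theta_k$, where $\wt P\leq e$ and $3\leq k\leq n$.

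By differentiation, each generator of $\mathfrak a$ is a combination of such products with $\wt P+\wt P'\leq2e$. In each product one factor lies in $\mathfrak a$. Hence $\mathfrak a=\mathfrak m\mathfrak a$, and $\mathfrak a=0$ by Nakayama's lemma.

So there is $\Delta\notin I$ with $\Delta\Theta_k\in I'$ for all $k$. Since the $\Theta_k$ are real, we may replace $\Delta$ by its real or imaginary part, one of which is not in $I$. This proves (\ref{identity}). The final assertion follows by continuity and the theorem of Dunajski and Tod.
\eop

\section{Sufficient sets of conditions}\label{sec_sharp}
{\bf Proof of Theorem \ref{sharp}.} Theorem \ref{main} shows that the stated sets are sufficient.

Next we prove the assertion about a single condition. Let $F$ be an analytic paraconformal germ at the origin, and let $u=x^{N-1}y_{n-2}$ with $N$ large. The equation $\Theta_k=0$ is quasilinear of order $k$, with principal part $D^{k-1}\p_1F$. The hyperplane $x+\varepsilon y_{n-1}=0$ is non-characteristic for small $\varepsilon\neq0$. Let $\tilde F$ be the Cauchy--Kovalevskaya solution with the same Cauchy data there as $F+u$.

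Since $\p_1u=0$, the Taylor series of $\Theta_k[F+u]$ has no terms of degree $N-k$ or less. Hence $\tilde F$ and $F+u$ have the same $N$--jet. On the other hand, by (\ref{theta}) the expression $\Theta_4-D\Theta_3$ has order three in $F$, with principal part
\[
-\frac{6}{n-1}D^2\p_2F+\mathrm{const}\cdot a_1D^2\p_1F.
\]
Its value on $\tilde F$ begins with a non-zero multiple of $x^{N-3}$. So $\tilde F$ is not paraconformal.

Now suppose that $\Sigma$ is sufficient, with factor $\Delta$. By Lemma \ref{free} there is an analytic paraconformal $F$ with $\Delta[F]\neq0$ at the origin. For large $N$ we also have $\Delta[\tilde F]\neq0$, and this rules out $|\Sigma|\leq1$.

It remains to show that $3\in\Sigma$. Replace each solution $y$ of the ODE $F$ by $y+\varepsilon g(x)y''$. For small $\varepsilon$ the new functions solve an ODE $F_\varepsilon$. Fix a solution of $F$, and use variables in which its linearisation is $v^{(n)}=0$. Up to an infinitesimal change of variables, the solutions $v$ are deformed to $v+\varepsilon\tilde gv''$, where $\tilde g$ is $g$ times a non-vanishing function. To first order the new coefficients are $a_i=\varepsilon\binom n{i+2}\tilde g^{(i+2)}$. Hence in these variables
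\[
\frac{d\Theta_k}{d\varepsilon}\Big|_{\varepsilon=0}=\sum_r(-1)^r\omega_{kr}\binom n{r+3}\tilde g^{(k+2)}=(-1)^{n-1}\langle p_k,t^2\rangle\,\tilde g^{(k+2)}.
\]
By orthogonality this vanishes along every solution if $k\geq4$. For $k=3$ it is non-zero at the origin for a suitable $g$. If $3\notin\Sigma$, then $\Delta\Theta_3$ lies in the differential ideal of $\Theta_4,\dots,\Theta_n$, and differentiating this relation at $\varepsilon=0$ gives a contradiction.
\eop

The last argument excludes identities like (\ref{identity}) for sets which omit $3$. We do not know whether such a set, with at least two elements, could generically imply $\Theta_3=0$ through an identity for a higher power of $\Theta_3$.

\section{Three conditions without genericity}\label{sec_three}
{\bf Proof of Theorem \ref{three}.} We first find a relation between the linear parts. To a polynomial $u=\sum u_{ij}s^it^j$ of degree less than $k$ associate
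\[
\{u\}=\sum u_{ij}\,(\varphi^{(i)}\varphi^{(j)}f)^{(k-1-i-j)}\in U.
\]
This vanishes if $u$ is antisymmetric in $s,t$. The polynomials
\[
b_{ij}=s^i(1-s)^{j-1}p_j\Big(\frac t{1-s}\Big),\qquad i\geq0,\quad j\geq1,\quad i+j\leq k,
\]
form a basis of the polynomials of degree less than $k$. By the Leibniz rule $\{b_{ij}\}=(-1)^iX^{k-i-j}\p_{i+1}\theta_j$.

Put $W=s^{-n}t^{-n}(1-s-t)^n$ and
\[
u=W^{-1}\p_s^2\p_t^2\Big(W\,s^2t^2(1-s-t)^4\,(t^{k-5}-s^{k-5})\Big).
\]
This is an antisymmetric polynomial of degree less than $k$. The residues of $Wu$ and $tWu$ at $t=0$ vanish, as $Wu$ is a second derivative in $t$. Since $W=s^{-n}w(t/(1-s))$, orthogonality shows that no $b_{i1}$ or $b_{i2}$ occurs in $u$. For $k\geq6$,
\[
u(0,t)=(n-1)(n-2)\,w^{-1}\big(w\,t^{k-3}(1-t)^4\big)''
\]
has leading term $(n-1)(n-2)k(k+1)t^{k-1}$. So $b_{0k}$ does occur. The relation $\{u\}=0$ therefore reads
\[
\p_1\theta_k=\sum_{j=3}^{k-1}P_j\theta_j,\qquad P_j\in U.
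\]

The element $A=\p_1\Theta_k-\sum P_j\Theta_j$ of $I$ has weight $2k+1$, height $1$, and no linear part. Expand it in the generators $Q_\nu F,z_\mu$. By Lemma \ref{free} each monomial contains some $z_\mu$ and at least one more factor. By weight, either this $z_\mu$ is a derivative of a $\Theta_j$ with $j<k$, or the monomial is a multiple of $F\Theta_k$. The latter has height $-1$ and cannot occur. This proves the first assertion.

The second follows by induction on $k$. Once $\Theta_3,\dots,\Theta_{k-1}$ vanish identically, $\Theta_k$ is independent of $y^{(n-1)}$, and it vanishes on the hypersurface.
\eop

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}
Here we derive (\ref{sum}).

\medskip\noindent{\bf The quadratic parts.} Put $F=\varepsilon_1e_1+\varepsilon_2fe_\varphi$. Then $\kappa_ke_{1+\varphi}$ is the coefficient of $\varepsilon_1\varepsilon_2$ in $\Theta_k$. We need it only modulo terms quadratic in $\varphi$. Regard $\Theta_k$ as a polynomial in the $D^ra_i$. There are two contributions.

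The first comes from the linear terms $\sum(-1)^r\omega_{kr}D^{k-1-r}a_{r+1}$, when one $D$ is replaced by $F\p_1$. If $\varepsilon_1e_1\p_1$ acts on the $\varepsilon_2$--part of $a_{r+1}$, the result is quadratic in $\varphi$. Otherwise $\varepsilon_2fe_\varphi\p_1$ acts on the $\varepsilon_1$--part, which is present only in $a_1$. As $Xe_1=0$, it must replace the innermost $D$. This gives $f^{(k-2)}$.

The second comes from the quadratic terms, in which $D$ can be replaced by $X$. The $\varepsilon_1$--part of $a_1$ then behaves as a constant $c$. Conjugating $L$ by $\exp(cx/n)$ leaves $\Theta_k$ unchanged. To first order in $c$ it removes this constant and adds $c(n-r)a_r/n$ to $a_{r+1}$. The contribution is thus $[-\sum_{r\geq1}\omega_{kr}(1-r/n)t^{r-1}]_{k-2}$. Altogether
\begin{equation}\label{kappa}
\kappa_k=f^{(k-2)}+\Big[\frac{p_k'}n-\frac{p_k-1}t\Big]_{k-2}+O(\varphi^2).
\end{equation}

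\medskip\noindent{\bf The obstruction.} Write $f=g'$. Because $P_3\theta_3+P_l\theta_l=0$, the element (\ref{element}) is unchanged if we subtract from each $\kappa_k$ the function
\[
\theta_k(1+\varphi)g=f^{(k-2)}+\theta_k(\varphi)g.
\]
Let $[u]^g_m$ denote $[u]_m$ with $g$ in place of $f$. Then $[u]_m=[(1-t)u]^g_{m+1}$. After the subtraction (\ref{kappa}) becomes
\[
\Big[(1-t)\Big(\frac{p_k'}n-\frac{p_k-1}t\Big)-p_k\Big]^g_{k-1}+O(\varphi^2).
\]
This has no term independent of $\varphi$, so only the operators (\ref{P1}) enter the part of (\ref{element}) linear in $\varphi$. With $p=p_l-p_3$ and $m=N+l-2$, that part equals $[(1-t)Z]^g_{m+1}=[Z]_m$, where
\[
Z=\frac{p'}n-\frac p{t(1-t)}=\frac{(wp)'}{nw}.
\]
Here we used $w'=-nw/(t(1-t))$. Expanding $Z\equiv\sum_{k=1}^n\beta_kp_k$ modulo $t^n$ gives $[Z]_m=\sum\beta_kX^{m+1-k}\theta_k$, and integration by parts gives
\begin{equation}\label{beta}
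\beta_k\langle p_k,p_k\rangle=-\frac1n\langle p_k',p_l-p_3\rangle.
\end{equation}

\medskip\noindent{\bf The coefficients.} By orthogonality $\langle p_k',p_j\rangle=0$ for $j\geq k$. For $j\leq k$ we integrate by parts, and use $\langle p_k,p_j'\rangle=0$ together with
\[
\frac{p_j}{t(1-t)}=\frac1t+\frac{p_j(1)}{1-t}+(\mbox{a polynomial of degree at most }j-3).
\]
This gives
\[
\langle p_k',p_j\rangle=n\,\Res_{t=0}\frac{wp_k}t+n\,p_j(1)\,r_k,\qquad r_k=\Res_{t=0}\frac{wp_k}{1-t}.
\]
The left side vanishes for $j=k$. Hence for all $j$
\[
\langle p_k',p_j\rangle=n\,r_k\big(p_{\min(j,k)}(1)-p_k(1)\big).
\]
For $k\geq2$ the polynomial $p_k'$ has degree exactly $k-2$. So $\langle p_k',p_{k-1}\rangle\neq0$, and $r_k\neq0$. Now (\ref{beta}) gives $\beta_1=\beta_2=\beta_3=0$ and
\[
\beta_k\langle p_k,p_k\rangle=-r_k\big(p_{\min(l,k)}(1)-p_3(1)\big),\qquad k\geq4.
\]
By (\ref{pk}) the $\omega_{jr}$ are positive and non-decreasing in $j$, so $p_j(1)$ is strictly increasing. Therefore $\beta_k\neq0$ for $k=4,\dots,n$.

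\end{document}
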